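\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*),itemsep=1pt}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}

\title{Optimal Estimation and Causal Inference in\\ Nonlinear Factor Models with Few Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

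\begin{abstract}
This paper determines how many noisy measurements make the $r$ latent variables of a nonlinear factor model as good as observed. Each of $n$ units has $p$ measurements. The measurement functions are unknown and heterogeneous, and the error distributions are unknown and may depend on the latent variables. We construct imputations whose bias given the latent variables is far smaller than their noise, and we find the optimal order of this bias. Suppose the latent variables confound a treatment. Let the outcome regression and the propensity score have H\"older smoothness above $r/2$, let $\bar s$ be the sum of the two indices, and let the measurement functions be at least as smooth. We prove that the minimax rate for the average effect on the treated is
\[
n^{-1/2}+(p\log n)^{-\bar s/2}+p^{-\bar s}.
\]
The efficiency bound for observed confounders can be attained if and only if $p\log n/n^{1/\bar s}\to\infty$. Existing theory, which relies on accurate unit-level imputations, needs $p$ of larger order than $\sqrt n$.
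\end{abstract}

\section{Introduction}

Many empirical studies control for a characteristic that is never observed, such as ability or managerial quality, by using noisy measurements of it, such as test items or pre-treatment outcomes. The link between the characteristic and its measurements is rarely known. This leads to the nonlinear factor model
\begin{equation}\label{eq:model}
x_{il}=\eta_l(\alpha_i)+u_{il},\qquad 1\le i\le n,\quad 1\le l\le p,
\end{equation}
where $\alpha_i\in\R^r$ is latent and the functions $\eta_l$ are unspecified. In microeconomic data $p$ is typically much smaller than $n$. How large must $p$ be for an analysis based on $x_i$ to be as accurate as one based on $\alpha_i$?

The available answers are sufficient conditions. Feng (2026a) combines nearest neighbors matching with local principal component analysis (PCA). If the $\eta_l$ have $\beta$ derivatives and these derivatives are not collinear, his estimator of $\eta_l(\alpha_i)$ attains the rate of Stone (1982) once $p\gtrsim n^{2\beta/(2\beta+r)}$, up to logarithms. Feng (2026b) and Deaner, Hsiang and Zeleneev (2026) obtain root-$n$ inference on treatment effects. They impute each unit's outcome regression and propensity score, and control the bias of a doubly robust estimator by the product of the two imputation errors. A quantity specific to one unit cannot be estimated faster than $p^{-1/2}$, as the example of $p$ Bernoulli$(\alpha_i)$ trials shows. This argument therefore needs $p/\sqrt n\to\infty$, however smooth the model is.

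We show that the barrier at $\sqrt n$ can be passed, and we locate the true one. An imputation need not be accurate for each unit if its error is nearly centered given $\alpha_i$. To center it without knowing the error distributions, we use functions of $x_i$ that are affine in each coordinate. With independent errors, the conditional mean of such a function is its value at $\eta(\alpha_i)$. We build smoothing kernels and regressors of this kind.

The paper makes four contributions. First, for a latent regression function of smoothness $s$, we find the minimax order of the conditional bias of an imputation (Theorem \ref{thm:g}). It equals Stone's rate exactly when $p\gtrsim(n/\log n)^{2/(2s+r)}$.

Second, and most importantly, we find the minimax rate for the average treatment effect on the treated, up to constants, from fixed $p$ to $p$ polynomial in $n$ (Theorem \ref{thm:rate}). We also give a necessary and sufficient condition for attaining the efficiency bound that holds when $\alpha_i$ is observed (Theorem \ref{thm:eff}). For twice differentiable functions and $r\le3$, the condition is $p\gg n^{1/4}/\log n$, and the exponent falls to zero as smoothness grows. For Lipschitz functions and $r=1$ it is $p\gg\sqrt n/\log n$, so in that case the known requirement is nearly necessary. To our knowledge these are the first matching bounds in $p$ for this problem.

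Third, we describe what is lost when $p$ is fixed. The identified set for the treatment effect has worst-case width of order $p^{-\bar s}$ (Corollary \ref{cor:id}).

Finally, the same construction estimates all entries $\eta_l(\alpha_i)$ at the rate obtained by Feng (2026a), with no rank condition on higher derivatives (Corollary \ref{cor:H}).

Several earlier ideas enter the argument. Feature splitting and matching follow Feng (2026a). Freeman and Kristensen (2026) show that finitely many singular functions embed the latent variables; we use a finite-sample version, and smooth in the embedding space as in Bickel and Li (2007). Our kernels play the part of the deconvolution kernels of Fan and Truong (1993) and Delaigle, Fan and Carroll (2009), which require a known error law. Replacing $\exp(\ii\sum a_l)$ by $\prod(1+\ii a_l)$ is a device familiar from McLeish (1974). The scales $1/p$ and $(p\log n)^{-1/2}$ appear in the estimation of binomial mixing distributions (Tian, Kong and Valiant, 2017; Vinayak et al., 2019). Our imputations are approximate versions of the bridge functions of proximal causal inference (Miao, Geng and Tchetgen Tchetgen, 2018; Cui et al., 2024). That literature, like Hu and Schennach (2008), fixes $p$ and imposes completeness conditions, which we do not. Bonhomme, Jochmans and Weidner (2026) and Beyhum et al.\ (2026) remove incidental parameter bias to high order when the likelihood given the latent variables is specified. Here nothing about that likelihood is specified beyond independence, smooth means and light tails.

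Section \ref{sec:model} states the model and Section \ref{sec:est} the estimator. Section \ref{sec:main} contains the main results, and Section \ref{sec:app} applies them to the factor structure. Section \ref{sec:concl} concludes. All proofs are in the appendices.

\section{Nonlinear Factor Model}\label{sec:model}

Units are i.i.d., and we drop the index $i$ for a generic unit. Write $x=\eta(\alpha)+u\in\R^p$ and $\cA=[0,1]^r$. The dimension $r$, the smoothness indices and a large constant $L$ are fixed and known. Throughout, $n\ge3$ and $r\le p\le n^L$.

\begin{assumption}[Factor Model]\label{as:factor}\leavevmode
\begin{enumerate}
\item $\alpha$ has a density $f$ on $\cA$ with $1/L\le f\le L$.
\item For some $\beta>1$, the H\"older norms satisfy $\|\eta_l\|_\beta\le L$ for all $l$.
\item Given $\alpha$, the errors $u_1,\dots,u_p$ are independent, and $\E[e^{tu_l}|\alpha]\le e^{Lt^2}$ for all $t\in\R$.
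\item $p^{-1}\|\eta(\alpha)-\eta(\alpha')\|^2\ge\|\alpha-\alpha'\|^2/L$ for all $\alpha,\alpha'\in\cA$.
\end{enumerate}
\end{assumption}

Part (c) implies $\E[u_l|\alpha]=0$. It lets the law of $u_l$ vary arbitrarily with $l$ and $\alpha$, so binary measurements are covered. Its tail condition is stronger than the moment condition in Feng (2026a). Part (d) is the Euclidean form of the informativeness condition in that paper. Any given feature may be uninformative. The density $f$ need not be smooth.

We first study the regression of an outcome on the latent variables. A weight $w$ lets one formulation cover all our applications; ordinary regression has $w=1$.

\begin{assumption}[Latent Regression]\label{as:reg}
The observed pair $(w,y)$ is independent of $x$ given $\alpha$. Moreover $0\le w\le1$, $\bar w(\alpha):=\E[w|\alpha]\ge1/L$, $\E[y^2|\alpha]\le L$, and
\[
\E[y|\alpha]=\bar w(\alpha)g(\alpha),\qquad \|g\|_s\le L,\qquad 0<s\le\beta .
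\]
\end{assumption}

Since $\alpha$ is defined only up to reparametrization, $g$ itself cannot be estimated. Instead we estimate a function $\hat g$ of the measurements, called an \emph{imputation}, and evaluate it by
\[
\sup_{\alpha\in\cA}\big|\E_\alpha\hat g(x)-g(\alpha)\big| .
\]
Here $\E_\alpha$ averages over a new unit with latent value $\alpha$, holding the sample fixed. This loss does not depend on the parametrization.

\subsection{Notation}

The norm $\|\cdot\|$ is Euclidean and $\|\cdot\|_\infty$ is the largest absolute entry. For $s>0$ and $m=\lceil s\rceil-1$, the norm $\|g\|_s$ is the maximum of the sup-norms on $\cA$ of all derivatives of order at most $m$ and the $(s-m)$-H\"older seminorms of those of order $m$. Positive constants $c,C$ depend only on the fixed parameters and may change between occurrences. The symbols $\lesssim$ and $\asymp$ hide such constants. Estimators may be randomized.

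The \emph{resolution} $h_{n,p}=h_{n,p}(s)$ is the smallest $h\ge1/p$ such that
\begin{equation}\label{eq:res}
nh^{2s+r}\ge \exp\{1/(ph^2)\}\,\log n .
\end{equation}

\section{Estimation Procedure}\label{sec:est}

The procedure uses the bandwidth $h=C_0h_{n,p}$, the lattice $\cZ=\{\zeta\in h\Z^d:\|\zeta\|\le C_1\}$ and the order $m=\lceil s\rceil-1$. The constants $d,c_1,C_0,\dots,C_4,h^*$ are chosen in Appendix \ref{app:upper}. If $h>h^*$, the output is $\hat g=0$.

\begin{center}
\begin{tabular}{p{.93\linewidth}}
\hline\hline
\textbf{Algorithm 1} (Imputation with Corrected Kernels)\\
\hline
\textbf{Input:} $(x_i,w_i,y_i)_{i\le n}$.\qquad \textbf{Output:} a function $\hat g:\R^p\to\R$.\\
Divide the units into three nearly equal parts $\cI_1,\cI_2,\cI_3$. Assign each feature, independently and uniformly, to one of the blocks $\cC_\dagger,\cC_\ddagger,\cC_1,\dots,\cC_m$.\\
(1) Use PCA on $\cI_1$ to form a $d$-dimensional index $V_kx$ for each block $k$.\\
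(2) Match on $V_\dagger x$ within $\cI_2$ to predict the features in $\cC_\ddagger$.\\
(3) Form the corrected kernels \eqref{eq:W} from the features in $\cC_\ddagger$.\\
(4) Solve the local regressions \eqref{eq:LP} on $\cI_3$, and combine them as in \eqref{eq:ghat}.\\
\hline
\end{tabular}
\end{center}

\subsubsection*{Principal Component Indices}
Let $(\hat\sigma_j,\hat e_j)$ be the eigenpairs of $\hat\Sigma=(p|\cI_1|)^{-1}\sum_{i\in\cI_1}x_ix_i'$, in decreasing order. Let $V$ be the $d\times p$ matrix with rows $(\hat\sigma_j/p)^{1/2}\hat e_j'$, $j\le d$. For a block $k$, obtain $V_k$ from $(m+2)V$ by setting the columns outside $\cC_k$ to zero. Then $V_kx$ is an unbiased measurement of $\theta_k(\alpha)=V_k\eta(\alpha)$. Each $\theta_k$ is a different unknown embedding of $\cA$ in $\R^d$.

\subsubsection*{Matching}
Put $h_0=h\vee p^{-1/2}$ and $\cN_\zeta=\{i\in\cI_2:\|V_\dagger x_i-\zeta\|\le C_2h_0\}$. Call $\zeta\in\cZ$ \emph{active} if $|\cN_\zeta|\ge c_1nh_0^r$. Given $x$, take the active $\zeta$ nearest to $V_\dagger x$. Let $\tilde\eta(x)$ be the average of $x_i$ over $\cN_\zeta$, with each entry truncated to $[-L,L]$. (Set $\tilde\eta=0$ if no point is active.) This prediction depends on $x$ only through block $\cC_\dagger$.

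\subsubsection*{Corrected Kernels}
Fix a kernel $K\ge0$ on $\R^d$ that integrates to one, is positive on $\{\|z\|\le\sqrt d\}$, and has a smooth Fourier transform supported in the unit ball. A normalized square of the Fourier transform of a narrow, even, nonnegative bump will do. For multi-indices $|j|\le m$ put $K_j(z)=z^jK(z)$. Let $v_l$ be the columns of $V_\ddagger$. For $\zeta\in h\Z^d$ define
\begin{equation}\label{eq:W}
W_{j\zeta}(x)=\Big[\prod_{l\in\cC_\ddagger}(1+a_l'\nabla)K_j\Big]\Big(\frac{V_\ddagger\tilde\eta(x)-\zeta}{h}\Big),\qquad a_l=\frac{v_l\{x_l-\tilde\eta_l(x)\}}{h}.
\end{equation}
The derivatives act on $K_j$ only. With the shift $\exp(a_l'\nabla)$ in place of $1+a_l'\nabla$, this would be the naive kernel $K_j((V_\ddagger x-\zeta)/h)$. Keeping only the linear part makes $W_{j\zeta}$ affine in each $x_l$, $l\in\cC_\ddagger$. As a result, its conditional mean is close to the infeasible kernel $K_j((\theta_\ddagger(\alpha)-\zeta)/h)$. This remains true when $h$ is below the noise level $p^{-1/2}$, at a cost of $\exp\{C/(ph^2)\}$ in variance.

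\subsubsection*{Local Regression}
The regressors are the products that take at most one factor from each remaining block:
\[
T(x)=\bigotimes_{k=1}^m\big(1,(V_kx)'\big)',\qquad \bar T(\alpha)=\E_\alpha T(x)=T(\eta(\alpha)),
\]
with $T=1$ if $m=0$. The corrected kernels serve as instruments. For $\zeta\in\cZ$ and $|j|\le m$, let
\[
\Phi_{j\zeta}=h^{-r}\E[W_{j\zeta}(x)y],\qquad \Psi_{j\zeta}=h^{-r}\E[W_{j\zeta}(x)wT(x)].
\]
To estimate these, divide $\cI_3$ into $\lceil C_4\log n\rceil$ nearly equal groups and take coordinatewise medians of the group means. For each $\xi\in\cZ$ solve the linear program
\begin{equation}\label{eq:LP}
\hat b_\xi\in\arg\min_{\|b\|_\infty\le C_3}\ \max_{\zeta\in\cZ,\,|j|\le m}\frac{|\hat\Phi_{j\zeta}-b'\hat\Psi_{j\zeta}|}{(h+\|\zeta-\xi\|)^s}.
\end{equation}
The imputation is
\begin{equation}\label{eq:ghat}
\hat g(x)=\sum_{\xi\in\cZ}W_{0\xi}(x)\,\hat b_\xi'T(x).
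\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Latent Regression Functions}

\begin{thm}[Optimal Imputation]\label{thm:g}
Consider the models that satisfy Assumptions \ref{as:factor} and \ref{as:reg}.
\begin{enumerate}
\item Fix $\varepsilon>0$. The constants in Algorithm 1 can be chosen so that in every such model, with probability at least $1-Cn^{-L-1}-Ce^{-cp}$,
\[
\sup_{\alpha}|\E_\alpha\hat g(x)-g(\alpha)|\le Ch_{n,p}^{s},\qquad
\sup_\alpha\E_\alpha\{\hat g(x)-g(\alpha)\}^2\le Cn^\varepsilon h_{n,p}^{2(s\wedge1)} .
\]
\item For every estimator $\hat g$ there is such a model, with $w=1$, in which $\sup_\alpha|\E_\alpha\hat g(x)-g(\alpha)|\ge ch_{n,p}^s$ with probability at least $1/4$.
\end{enumerate}
\end{thm}

By \eqref{eq:res} and Lemma \ref{lem:res}, the rate has three main regimes:
\[
h_{n,p}^s\asymp
\begin{cases}
(\log n/n)^{s/(2s+r)}, & p\gtrsim(n/\log n)^{2/(2s+r)},\\
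(p\log n)^{-s/2}, & \log n\lesssim p\le n^\kappa\ \text{ for a fixed }\kappa<2/(2s+r),\\
p^{-s}, & p\lesssim\log n .
\end{cases}
\]
The first is the rate of the infeasible regression on $\alpha$, and \eqref{eq:res} shows that it is attained only in the stated range. For $s>1$ this range includes values of $p$ at which every unit-level estimate is much less accurate than Stone's rate.

\subsection{Treatment Effects}

Let $D\in\{0,1\}$ be a treatment with potential outcomes $y(0),y(1)$. We observe $(x,D,y)$, where $y=y(D)$. The target is $\tau=\E[y(1)-y(0)|D=1]$. Put $\mu(\alpha)=\E[y(0)|\alpha]$, $\pi(\alpha)=\E[D|\alpha]$ and $\omega=\pi/(1-\pi)$.

\begin{assumption}[Latent Unconfoundedness]\label{as:te}\leavevmode
\begin{enumerate}
\item Given $\alpha$, $(D,y)$ is independent of $x$, and $y(0)$ is independent of $D$.
\item $1/L\le\pi\le1-1/L$ and $\E[y^4|\alpha]\le L$.
\item $\|\mu\|_{s_\mu}\le L$ and $\|\pi\|_{s_\pi}\le L$, where $r/2<s_\mu,s_\pi\le\beta$.
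\end{enumerate}
\end{assumption}

The bound $r/2$ is the usual condition under which both functions could be estimated faster than $n^{-1/4}$ if $\alpha$ were observed. Write $\bar s=s_\mu+s_\pi$, and let $\mathcal P$ be the set of models that satisfy Assumptions \ref{as:factor} and \ref{as:te}.

We use the cross-fitted doubly robust estimator (Chernozhukov et al., 2018), with one change: the two imputations use disjoint features. Assign the features at random to two halves, and divide the units into two nearly equal folds. On one fold, run Algorithm 1 twice:
\begin{itemize}[itemsep=1pt]
\item with the first half of the features, $s=s_\mu$ and the pair $(1-D,(1-D)y)$, to get $\hat\mu$;
\item with the second half, $s=s_\pi$ and the pair $(1-D,D)$, to get $\hat\omega$.
\end{itemize}
For the units of the other fold compute
\[
\hat S_i=\{D_i-(1-D_i)\hat\omega(x_i)\}\{y_i-\hat\mu(x_i)\},
\]
and then swap the folds. Let $\hat\tau=\sum_i\hat S_i/\sum_iD_i$, truncated at $\pm(2L^2+1)$, with $\hat\tau=0$ if no unit is treated. Note that $|\tau|\le2L^2$ on $\mathcal P$.

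\begin{thm}[Minimax Rate]\label{thm:rate}
With the infimum taken over all estimators,
\[
\inf_{\tilde\tau}\ \sup_{\mathcal P}\ \E|\tilde\tau-\tau|\ \asymp\ n^{-1/2}+(p\log n)^{-\bar s/2}+p^{-\bar s},
\]
and $\hat\tau$ attains this rate.
\end{thm}

Root-$n$ estimation is therefore possible if and only if $p\log n\gtrsim n^{1/\bar s}$. The next result concerns the limit distribution. When $\alpha$ is observed, the efficient influence function (Hahn, 1998) is
\[
\varphi_i=\frac{S_i-D_i\tau}{\E D},\qquad S_i=\{D_i-(1-D_i)\omega(\alpha_i)\}\{y_i-\mu(\alpha_i)\}.
\]

\begin{thm}[Oracle Efficiency]\label{thm:eff}
Let $n\to\infty$ with $p=p_n$. An estimator $\tilde\tau$ with
\begin{equation}\label{eq:lin}
\sqrt n(\tilde\tau-\tau)=\frac1{\sqrt n}\sum_{i=1}^n\varphi_i+o_\P(1)\qquad\text{uniformly over }\mathcal P
\end{equation}
exists if and only if $p\log n/n^{1/\bar s}\to\infty$. In that case $\hat\tau$ satisfies \eqref{eq:lin}, and $\hat\Omega=n\sum_i(\hat S_i-D_i\hat\tau)^2/(\sum_iD_i)^2$ is uniformly consistent for $\E\varphi_i^2$.
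\end{thm}

It follows that the usual normal confidence interval is valid uniformly over the models in which $\E\varphi_i^2$ is bounded away from zero.

Call two models in $\mathcal P$ \emph{equivalent} if they give the same law to $(x,D,y)$.

\begin{coro}[Partial Identification]\label{cor:id}
The supremum of the difference in $\tau$ between two equivalent models is of exact order $p^{-\bar s}$.
\end{coro}

This is an identification rate in the sense of Chernozhukov et al.\ (2013). Here it is governed by smoothness.

\begin{remark}[Serial dependence]
Suppose that, given $\alpha$, $(u_j)_{j\le l}$ is independent of $(u_j)_{j>l+q}$ for every $l$ and a fixed $q$. Mark each feature with probability $1/2$, and keep it if it is marked while its $q$ predecessors are not. The kept features have independent errors. The last part of Lemma \ref{lem:index} holds for them with other constants, by the bounded differences inequality in place of Hoeffding's. Hence the results of this section extend to such errors.
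\end{remark}

\section{Application: The Factor Structure}\label{sec:app}

The local regressions also estimate the matrix $H=(\eta_l(\alpha_i))$. Use two folds of units and two random halves of features, as above. For each feature $l$, run Algorithm 1 on one fold with $s=\beta$ and $(w,y)=(1,x_l)$, using the half that does not contain $l$. For a unit $i$ of the other fold, put $\hat H_{il}=\hat b_\xi'T(x_i)$, where $\xi$ is the point of $h\Z^d$ nearest to $V_\ddagger x_i$ and $\hat b_\xi=0$ for $\xi\notin\cZ$. If $h>h^*$ or $p<\log n$, put $\hat H=0$.

\begin{coro}\label{cor:H}
Under Assumption \ref{as:factor}, with probability at least $1-C/n-Ce^{-cp}$,
\[
\max_{i,l}|\hat H_{il}-\eta_l(\alpha_i)|\lesssim(\log n/n)^{\beta/(2\beta+r)}+(\log n/p)^{1/2}.
\]
\end{coro}

Feng (2026a, Theorem A.4) obtains the approximation error $h^\beta$ by assuming that all derivatives of $\eta$ of order below $\beta$ are uniformly linearly independent. Corollary \ref{cor:H} needs no such condition, and no choice of the number of local factors.

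\section{Conclusion}\label{sec:concl}

The number of measurements that makes latent variables as good as observed depends on the target. With all functions of smoothness $\beta$, and ignoring logarithms, it is $n^{2\beta/(2\beta+r)}$ for unit-level values, $n^{2/(2\beta+r)}$ for regression functions, and $n^{1/(2\beta)}$ for the average treatment effect on the treated when $\beta>r/2$.

The estimator was designed to establish these limits. It needs known smoothness, its constants have not been optimized, and we have not studied it numerically. Adaptive tuning, heavy-tailed errors, general mixing errors and treatment effects with smoothness at most $r/2$ remain open.

\appendix
\section{Proofs of the Upper Bounds}\label{app:upper}

\subsection{Useful Lemmas}

\begin{lem}[Resolution]\label{lem:res}
Fix $0<\kappa<2/(2s+r)$. Then
\begin{gather*}
(p\log n)^{-1/2}\le h_{n,p}\le(e\log n/n)^{1/(2s+r)}\vee p^{-1/2}\le1,\\
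h_{n,p}\lesssim(p\log n)^{-1/2}\vee p^{-1}\vee n^{-\kappa/2}.
\end{gather*}
Also $h_{n',p'}\le4h_{n,p}$ whenever $n/3\le n'\le n$ and $p'\ge p/4$.
\end{lem}

In the remaining lemmas $h=C_0h_{n,p}\le h^*$, and we write
\[
\lambda=\frac1{ph^2},\quad \delta=\Big(\frac{\log n}{nh^r}\Big)^{1/2},\quad \gamma=(\beta-1)\wedge1,\quad N_0=d+\lceil s\rceil+1,\quad z_\zeta(\alpha)=\frac{\theta_\ddagger(\alpha)-\zeta}h .
\]
By \eqref{eq:res} and Lemma \ref{lem:res},
\begin{equation}\label{eq:facts}
ph\ge C_0,\qquad C_0^2\lambda\le\log n,\qquad \delta\le h^s\exp(-C_0^2\lambda/2).
\end{equation}
Hence
\[
\rho:=\lambda(h_0^2+\delta^2)\le1/C_0+h^{2s}.
\]
We choose $C_0$ large after all other constants, and then $h^*$ small. This makes $\rho$ as small, and $n$ and $p$ as large, as required. The constants in the lemmas do not depend on these two choices. Also $|\cZ|\le n^C$, since $h\ge n^{-L}$.

\begin{lem}[Indices]\label{lem:index}
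There is a constant $d\ge r$ such that, with probability at least $1-Cn^{-L-1}-Ce^{-cp}$, for every block $k$ the columns of $V_k$ have norm at most $C/p$, and
\[
\|\theta_k(\alpha)-\theta_k(\alpha')\|\ge c\|\alpha-\alpha'\|\qquad\text{on }\cA .
\]
Moreover, if the features are assigned at random to two halves, then with probability at least $1-Ce^{-cp}$ each half has at least $p/4$ members and satisfies Assumption \ref{as:factor} with $4L$ in place of $L$.
\end{lem}

We condition on $\cI_1$ and the blocks, and work on the first event of Lemma \ref{lem:index}. There $\|\theta_k\|_\beta\le C$, the Jacobian of $\theta_k$ has a bounded left inverse at every point, and
\begin{equation}\label{eq:subg}
\E_\alpha\exp(cp\|V_ku\|^2)\le2 .
\end{equation}
If $\alpha_\zeta$ minimizes $\|\theta_k(\cdot)-\zeta\|$ over $\cA$, the triangle inequality gives
\begin{equation}\label{eq:proj}
\|\alpha-\alpha_\zeta\|\le C\|\theta_k(\alpha)-\zeta\|\quad\text{for all }\alpha .
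\end{equation}
In particular, for every $\zeta$,
\begin{equation}\label{eq:int}
h^{-r}\int_\cA(1+\|z_\zeta(\alpha)\|)^{-r-1}\,d\alpha\le C .
\end{equation}
We take $C_1$ so large that $\|\theta_k(\alpha)\|\le C_1-\sqrt d$ for all $k$ and $\alpha$.

\begin{lem}[Matching]\label{lem:match}
For suitable $c_1$ and $C_2$, the following holds with probability at least $1-Cn^{-L-1}$. For all $\alpha\in\cA$ and $u\in\R^p$, with $x=\eta(\alpha)+u$,
\[
\max_{l\in\cC_\ddagger}|\tilde\eta_l(x)-\eta_l(\alpha)|\le C(h_0+\delta+\|V_\dagger u\|).
\]
\end{lem}

We condition on $\cI_2$ as well, and work on this event.

\begin{lem}[Corrected Kernels]\label{lem:kernel}
For all $x$, $\sum_{\zeta\in h\Z^d}W_{0\zeta}(x)=1$. For all $\alpha$, all $\zeta\in h\Z^d$ and $|j|\le m$,
\begin{align}
|\E_\alpha W_{j\zeta}(x)-K_j(z_\zeta(\alpha))|&\le C\rho\,(1+\|z_\zeta(\alpha)\|)^{-N_0},\label{eq:kmean}\\
\{\E_\alpha W_{j\zeta}(x)^2\}^{1/2}&\le Ce^{C\lambda}(1+\|z_\zeta(\alpha)\|)^{-N_0}.\label{eq:kvar}
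\end{align}
\end{lem}

Since $K_j$ decays faster than any power, \eqref{eq:kmean} implies
\begin{equation}\label{eq:kabs}
|\E_\alpha W_{j\zeta}(x)|\le C(1+\|z_\zeta(\alpha)\|)^{-N_0}.
\end{equation}

\begin{lem}[Local Approximation]\label{lem:span}
There is a constant $C_3$ such that for every $\alpha_0\in\cA$, some $b$ with $\|b\|_\infty\le C_3$ satisfies $|g(\alpha)-b'\bar T(\alpha)|\le C\|\alpha-\alpha_0\|^s$ on $\cA$.
\end{lem}

For a function $R$ on $\cA$ define
\[
\nu_{j\zeta}(R)=h^{-r}\int_\cA\E_\alpha[W_{j\zeta}(x)]\,R(\alpha)\bar w(\alpha)f(\alpha)\,d\alpha .
\]

\begin{lem}[Local Identification]\label{lem:ident}
Let $\alpha_0\in\cA$, and let $\zeta\in\cZ$ be nearest to $\theta_\ddagger(\alpha_0)$. Then
\[
|R(\alpha_0)|\le C\Big\{h^s\|R\|_s+\max_{|j|\le m}|\nu_{j\zeta}(R)|\Big\}.
\]
\end{lem}

\subsection{Proofs of the Main Results}

\paragraph{Proof of Theorem \ref{thm:g}(a).}
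If $h>h^*$, then $h_{n,p}\ge c$ and $\hat g=0$ satisfies both bounds. Assume $h\le h^*$.

\emph{Step 1: Sample moments.} Given $\alpha$, the three objects $W_{j\zeta}(x)$, $T(x)$ and $(w,y)$ are independent. Therefore
\begin{equation}\label{eq:iv}
\Phi_{j\zeta}-b'\Psi_{j\zeta}=\nu_{j\zeta}(g-b'\bar T).
\end{equation}
By \eqref{eq:kvar} and \eqref{eq:int}, each variable averaged in $\Phi_{j\zeta}$ or $\Psi_{j\zeta}$ has second moment at most $Ch^{-r}e^{C\lambda}$. By Chebyshev's inequality, each group mean errs by at most $C\delta e^{C\lambda}$ with probability at least $3/4$. By Hoeffding's inequality, so does the median, except with probability $n^{-C_4/8}$. Take $C_4$ large, and use a union bound and \eqref{eq:facts}. With probability at least $1-Cn^{-L-1}$, all entries of $\hat\Phi_{j\zeta}-\Phi_{j\zeta}$ and $\hat\Psi_{j\zeta}-\Psi_{j\zeta}$ are then at most $Ch^s$ in absolute value. We work on this event.

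\emph{Step 2: Local fits.} Fix $\xi\in\cZ$. Apply Lemma \ref{lem:span} at the point $\alpha_\xi$ of \eqref{eq:proj}, with $k=\ddagger$. This gives a feasible $b$ such that, for every $\zeta$,
\[
|g(\alpha)-b'\bar T(\alpha)|\le C\|\theta_\ddagger(\alpha)-\xi\|^s\le C(h+\|\zeta-\xi\|)^s(1+\|z_\zeta(\alpha)\|)^s .
\]
By \eqref{eq:kabs}, \eqref{eq:int}, \eqref{eq:iv} and Step 1, the criterion in \eqref{eq:LP} is at most $C$ at this $b$. The same then holds at $\hat b_\xi$. Using Step 1 again,
\[
|\nu_{j\zeta}(g-\hat b_\xi'\bar T)|\le C(h+\|\zeta-\xi\|)^s\qquad\text{for all }\zeta\in\cZ,\ |j|\le m .
\]
Also $\|g-\hat b_\xi'\bar T\|_s\le C$, because $s\le\beta$. Lemma \ref{lem:ident} now yields
\begin{equation}\label{eq:local}
|g(\alpha)-\hat b_\xi'\bar T(\alpha)|\le Ch^s(1+\|z_\xi(\alpha)\|)^s\qquad\text{for all }\alpha\in\cA .
\end{equation}
For $\xi\in h\Z^d\setminus\cZ$ put $\hat b_\xi=0$. Then \eqref{eq:local} holds for these $\xi$ too, since $h\|z_\xi(\alpha)\|\ge1$.

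\emph{Step 3: Bias and variance.} By the first claim of Lemma \ref{lem:kernel},
\[
\hat g(x)-g(\alpha)=\sum_{\xi\in h\Z^d}W_{0\xi}(x)\{\hat b_\xi'T(x)-g(\alpha)\}.
\]
The two factors of each term are independent given $\alpha$. As $N_0>d+s$, the sum $\sum_\xi(1+\|z_\xi(\alpha)\|)^{s-N_0}$ is bounded uniformly in $\alpha$. Thus \eqref{eq:kabs} and \eqref{eq:local} bound the bias by $Ch^s$.

By \eqref{eq:subg}, $\E_\alpha\|T(x)-\bar T(\alpha)\|^2\le C/p=C\lambda h^2$. Minkowski's inequality, \eqref{eq:kvar} and \eqref{eq:local} then give
\[
[\E_\alpha\{\hat g(x)-g(\alpha)\}^2]^{1/2}\le Ce^{C\lambda}(h^s+\sqrt\lambda\,h)\le Ce^{C\lambda}h^{s\wedge1}.
\]
Finally $e^{C\lambda}\le n^{C/C_0^2}\le n^{\varepsilon/2}$ for large $C_0$, by \eqref{eq:facts}.\qed

\paragraph{Proof of the upper bounds in Theorems \ref{thm:rate} and \ref{thm:eff}.}
We may assume that $n$ and $p$ are large, since otherwise the rate is of order one. The two pairs passed to Algorithm 1 satisfy Assumption \ref{as:reg}, for a larger $L$, with $g=\mu$ and $g=\omega$. By Lemmas \ref{lem:res} and \ref{lem:index}, Theorem \ref{thm:g}(a) applies to each fold and half. We use it with $\varepsilon=1/(8\bar s)<1/8$. The total failure probability is at most $C/n+Ce^{-cp}$. This is negligible in both theorems, because $\hat\tau$ is bounded.

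Since $s_\mu,s_\pi>r/2$, we can fix $\kappa$ with
\[
1/\bar s<\kappa<\min\{2/(2s_\mu+r),\,2/(2s_\pi+r)\}.
\]
By Lemma \ref{lem:res}, both resolutions are at most $C\bar h$, where $\bar h=(p\log n)^{-1/2}\vee p^{-1}\vee n^{-\kappa/2}\le1$. So the biases of $\hat\mu$ and $\hat\omega$ are at most $C\bar h^{s_\mu}$ and $C\bar h^{s_\pi}$. As $s_\mu,s_\pi>1/2$, their conditional mean squared errors are at most $v=Cn^\varepsilon\bar h$.

Condition on one training fold for which these bounds hold, and let $i$ be in the other fold. Put $\epsilon_\mu=\hat\mu(x_i)-\mu(\alpha_i)$ and $\epsilon_\omega=\hat\omega(x_i)-\omega(\alpha_i)$. Then
\[
\hat S_i-S_i=-\{D_i-(1-D_i)\omega(\alpha_i)\}\epsilon_\mu-(1-D_i)\{y_i-\mu(\alpha_i)\}\epsilon_\omega+(1-D_i)\epsilon_\mu\epsilon_\omega .
\]
Given $\alpha_i$, the three objects $(D_i,y_i)$, $\epsilon_\mu$ and $\epsilon_\omega$ are independent, because the halves are disjoint. The first two terms therefore have mean zero. The mean of the third is $1-\pi(\alpha_i)$ times the \emph{product of the two biases}. Hence
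\[
|\E(\hat S_i-S_i)|\le C\bar h^{\bar s},\qquad \E(\hat S_i-S_i)^2\le C(v+v^2).
\]
Adding the two folds, $Q_n=n^{-1}\sum_i(\hat S_i-S_i)$ satisfies, on the event that all imputations obey their bounds,
\begin{equation}\label{eq:Q}
\E|Q_n|\le C\bar h^{\bar s}+C\{(v+v^2)/n\}^{1/2}.
\end{equation}
Here $\bar h^{\bar s}\le(p\log n)^{-\bar s/2}+p^{-\bar s}+n^{-\kappa\bar s/2}$, and the last term is $o(n^{-1/2})$. For the second term of \eqref{eq:Q} there are two cases.
\begin{itemize}[itemsep=1pt]
\item If $p\ge n^{1/(2\bar s)}$, then $v\le Cn^{-1/(8\bar s)}$, and the term is $o(n^{-1/2})$.
\item Otherwise it is at most $Cn^{-3/8}\lesssim(p\log n)^{-\bar s/2}$.
\end{itemize}
Let $\bar D=n^{-1}\sum_iD_i$. Before truncation,
\[
\hat\tau-\tau=\bar D^{-1}\Big\{n^{-1}\sum_i(S_i-D_i\tau)+Q_n\Big\}.
\]
The variables $S_i-D_i\tau$ are centered with bounded fourth moments, and $\bar D\ge1/(2L)$ except with probability $e^{-cn}$. This proves the upper bound of Theorem \ref{thm:rate}.

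If $p\log n/n^{1/\bar s}\to\infty$, then $v\to0$ and $Q_n=o_\P(n^{-1/2})$ uniformly, which gives \eqref{eq:lin}. Also $n^{-1}\sum_i(\hat S_i-S_i)^2=o_\P(1)$, so $\hat\Omega$ is consistent by the law of large numbers.\qed

\paragraph{Proof of Corollary \ref{cor:H}.}
When $\hat H=0$, the claimed bound is at least a constant and there is nothing to prove. Otherwise, a union bound over $p\le n^L$ features shows that \eqref{eq:local} holds with $g=\eta_l$ for all $l$. We use the same Steps (1)--(3) of Algorithm 1 for all features of a half. By \eqref{eq:subg}, $\|V_ku_i\|\le C(\log n/p)^{1/2}\le C$ for all $k$ and all units $i$ of the other fold, except with probability $C/n$. Hence
\[
|\hat H_{il}-\eta_l(\alpha_i)|\le C(h+\|V_\ddagger u_i\|)^\beta+C\|T(x_i)-\bar T(\alpha_i)\|\lesssim h^\beta+(\log n/p)^{1/2}.
\]
Lemma \ref{lem:res} completes the proof.\qed

\subsection{Proofs of Supporting Lemmas}

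\paragraph{Proof of Lemma \ref{lem:res}.}
If \eqref{eq:res} holds at $h$, it holds at all larger values. It holds at $(e\log n/n)^{1/(2s+r)}\vee p^{-1/2}$, which lies in $[1/p,1]$. Since $h_{n,p}\le1$, \eqref{eq:res} gives $1/(ph_{n,p}^2)\le\log n$. Next let $h\ge C'(p\log n)^{-1/2}\vee n^{-\kappa/2}$. The left side of \eqref{eq:res} is at least $n^{1-\kappa(2s+r)/2}$, and the right side is at most $n^{1/C'^2}\log n$. So \eqref{eq:res} holds if $C'$ and $n$ are large, and bounded $n$ is absorbed in the constant. The last claim follows by substituting $4h_{n,p}$ in \eqref{eq:res}.\qed

\paragraph{Proof of Lemma \ref{lem:index}.}
Consider the normalized chords
\[
\Delta=\frac{\eta(\alpha)-\eta(\alpha')}{\|\alpha-\alpha'\|}=\int_0^1\nabla\eta\big(\alpha'+t(\alpha-\alpha')\big)\,\upsilon\,dt,\qquad\upsilon=\frac{\alpha-\alpha'}{\|\alpha-\alpha'\|}.
\]
They satisfy $\|\Delta\|_\infty\le C$ and $\|\Delta\|^2/p\ge1/L$. The integral is $\gamma$-H\"older in $(\alpha,\alpha',\upsilon)$ with respect to $\|\cdot\|_\infty$. So at any fixed accuracy, the set of chords has a $\|\cdot\|_\infty$-net whose size does not depend on $p$.

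Fix a chord and put $F=\Delta'\eta/p$. Then $\|F\|_\beta\le C$, and $\sup\|\nabla F\|\ge1/L$ because $F(\alpha)-F(\alpha')=\|\alpha-\alpha'\|\,\|\Delta\|^2/p$. The functions with these two properties form a compact subset of $C^1(\cA)$ that does not contain zero. Hence $\int F^2\ge c$, and so $\E(\Delta'x/p)^2\ge c$.

The variables $x_l$ and $\Delta'x/p$ are uniformly sub-Gaussian. By Bernstein's inequality, except with probability $Cpe^{-cn}$, we have $\hat\Sigma_{ll}\le C/p$ for all $l$, and $\Delta'\hat\Sigma\Delta/p\ge c$ on a fine net. The seminorm $(\Delta'\hat\Sigma\Delta/p)^{1/2}$ is at most $(\operatorname{tr}\hat\Sigma)^{1/2}\|\Delta\|_\infty\le C\|\Delta\|_\infty$, so the lower bound extends to all chords.

Since $V'V\preceq\hat\Sigma/p$, the columns of $V$ have norm at most $C/p$. Since $\hat\sigma_{d+1}\le\operatorname{tr}\hat\Sigma/d$,
\[
\|V\Delta\|^2\ge\Delta'\hat\Sigma\Delta/p-\hat\sigma_{d+1}\|\Delta\|^2/p\ge c-C/d ,
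\]
with constants free of $d$. Fix $d\ge r$ so that the right side is at least $c/2$.

Given $V$, the vector $V_k\Delta-V\Delta$ is a sum of $p$ independent centered terms of norm at most $C/p$. Hoeffding's inequality on a net, together with $\|V_k\Delta\|\le C\|\Delta\|_\infty$, gives $\|V_k\Delta\|\ge c$ for all chords, except with probability $Ce^{-cp}$. For the last claim, apply Hoeffding's inequality in the same way to the size of a half and to the sum of $\Delta_l^2/p$ over it. The latter has mean at least $1/(2L)$.\qed

\paragraph{Proof of Lemma \ref{lem:match}.}
Let $E_\zeta$ be the event $\|V_\dagger x-\zeta\|\le C_2h_0$. Suppose that $\zeta$ is nearest to some $\theta_\dagger(\alpha_0)$. For large $C_2$, \eqref{eq:subg} gives $\P(E_\zeta|\alpha)\ge1/2$ whenever $\|\alpha-\alpha_0\|\le h_0$. So $\P(E_\zeta)\ge ch_0^r$. By \eqref{eq:facts}, $nh_0^r\ge h^{-2s}\log n$. For small $c_1$, Chernoff bounds therefore show the following, except with probability $Cn^{-L-1}$: all such $\zeta$ are active, and every active $\zeta$ has $\P(E_\zeta)\ge ch_0^r$.

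Fix an active $\zeta$, and take $\alpha_\zeta$ from \eqref{eq:proj} with $k=\dagger$. By \eqref{eq:subg} and \eqref{eq:proj},
\[
\P(E_\zeta|\alpha)\le C\exp(-c\|\alpha-\alpha_\zeta\|^2/h_0^2).
\]
Integrating gives $\E[\|\alpha-\alpha_\zeta\|\mid E_\zeta]\le Ch_0$.

Given the set $\cN_\zeta$, its members are i.i.d.\ from the law conditional on $E_\zeta$. For $l\in\cC_\ddagger$, the error $u_l$ is independent of $E_\zeta$ given $\alpha$. Thus $x_l$ is sub-Gaussian under this law, with mean within $Ch_0$ of $\eta_l(\alpha_\zeta)$. A union bound shows that, except with probability $Cn^{-L-1}$, all these averages are within $C(h_0+\delta)$ of $\eta_l(\alpha_\zeta)$. Truncation does not increase this distance.

Finally let $x=\eta(\alpha)+u$. The lattice point nearest to $\theta_\dagger(\alpha)$ is active. So the point $\zeta$ selected for $x$ satisfies $\|\zeta-\theta_\dagger(\alpha)\|\le2\|V_\dagger u\|+\sqrt d\,h$. Apply \eqref{eq:proj} and the Lipschitz property of $\eta_l$.\qed

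\paragraph{Proof of Lemma \ref{lem:kernel}.}
Write $K_j(z)=\int e^{\ii t'z}k_j(t)\,dt$, where $k_j$ is smooth and supported in the unit ball. For any vectors $a_l\in\R^d$, put $\Gamma(a)=\sum_l\|a_l\|^2$ and
\[
K_j[z;a]=\Big[\prod_l(1+a_l'\nabla)K_j\Big](z)=\int e^{\ii t'z}k_j(t)\prod_l(1+\ii t'a_l)\,dt .
\]
The function $K_0[\,\cdot\,;a]$ integrates to one, and its Fourier transform vanishes at the nonzero points of $2\pi\Z^d$. Poisson summation gives the first claim.

\emph{Step 1: A deterministic bound.} Let $z^+=z+\sum_la_l$. We show that
\begin{equation}\label{eq:det}
|K_j[z;a]-K_j(z^+)|\le C\,\Gamma(a)\,e^{C\Gamma(a)}(1+\|z^+\|)^{-N_0}.
\end{equation}
The difference equals $\int e^{\ii t'z^+}k_j(t)\{G(t)-1\}\,dt$, where $G(t)=\prod_l(1+\ii t'a_l)e^{-\ii t'a_l}$. For complex $\chi$, the power series gives
\[
|(1+\chi)e^{-\chi}-1|\le\tfrac12|\chi|^2e^{|\chi|}\le e^{2|\chi|^2}-1 .
\]
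Hence $|G(t)-1|\le\exp\{2\|t\|^2\Gamma(a)\}-1$ for all $t\in\mathbb C^d$. By Cauchy's estimates, the derivatives of $G-1$ of order at most $N_0$ are bounded on the real unit ball by $C\Gamma(a)e^{C\Gamma(a)}$. Integrating by parts $N_0$ times proves \eqref{eq:det}.

\emph{Step 2: The mean.} Condition on $\alpha$ and block $\cC_\dagger$, which fixes $\tilde\eta=\tilde\eta(x)$. The vectors $a_l$ in \eqref{eq:W} are then independent, with means $\bar a_l=v_l\{\eta_l(\alpha)-\tilde\eta_l\}/h$. Since $K_j[z;a]$ is affine in each $a_l$, the conditional mean of $W_{j\zeta}$ is exactly $K_j[z;\bar a]$, with $z=(V_\ddagger\tilde\eta-\zeta)/h$. For these vectors $z^+=z_\zeta(\alpha)$, whatever the value of $\tilde\eta$. By Lemmas \ref{lem:index} and \ref{lem:match},
\[
\Gamma(\bar a)\le C\lambda(h_0+\delta+\|V_\dagger u\|)^2\le C\rho\,(1+p\|V_\dagger u\|^2).
\]
As $\rho$ is small, \eqref{eq:subg} gives $\E_\alpha[\Gamma(\bar a)e^{C\Gamma(\bar a)}]\le C\rho$. Now \eqref{eq:kmean} follows from \eqref{eq:det}.

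\emph{Step 3: The second moment.} Apply \eqref{eq:det} to the random $a_l$, for which $z^+=z_\zeta(\alpha)+V_\ddagger u/h$. This gives
\[
|W_{j\zeta}(x)|\le Ce^{C\Gamma(a)}(1+\|V_\ddagger u\|/h)^{N_0}(1+\|z_\zeta(\alpha)\|)^{-N_0}.
\]
Because $|\tilde\eta_l|\le L$, we have $\Gamma(a)\le C\lambda+C(ph)^{-2}\sum_lu_l^2$. Sub-Gaussianity gives $\E_\alpha e^{tu_l^2}\le e^{Ct}$ for $0\le t\le c$, and $ph\ge C_0$ is large. Hence $\E_\alpha e^{C\Gamma(a)}\le e^{C'\lambda}$. By \eqref{eq:subg}, $\E_\alpha(1+\|V_\ddagger u\|/h)^{4N_0}\le C(1+\lambda)^{2N_0}$. The Cauchy--Schwarz inequality yields \eqref{eq:kvar}.\qed

\paragraph{Proof of Lemma \ref{lem:span}.}
For $m=0$ take $b=g(\alpha_0)$. For $m\ge1$, let $B_k$ be a bounded left inverse of $\nabla\theta_k(\alpha_0)$, and put $\phi_k=B_k\{\theta_k-\theta_k(\alpha_0)\}$. The Taylor polynomial of $\phi_k$ at $\alpha_0$ is $\alpha-\alpha_0$ plus terms of higher degree.

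Take a monomial $\prod_{k=1}^q(\alpha-\alpha_0)_{i_k}$ with $q\le m$ and $i_1\le\dots\le i_q$, and associate with it the function $\prod_{k=1}^q(\phi_k)_{i_k}$. This function is a linear combination of entries of $\bar T$ with bounded coefficients. Its Taylor polynomial of degree $m$ is the given monomial plus terms of higher degree, again with bounded coefficients. The matrix of these coefficients is triangular with unit diagonal, so it has a bounded inverse. Hence some bounded $b$ makes the Taylor polynomials of $b'\bar T$ and $g$ agree. Both functions have bounded $\|\cdot\|_s$ norm, and Taylor's theorem finishes the proof.\qed

\paragraph{Proof of Lemma \ref{lem:ident}.}
Put $t=(\alpha-\alpha_0)/h$, $z=z_\zeta(\alpha)$ and $z_0=z_\zeta(\alpha_0)$. Then $\|z_0\|\le\sqrt d/2$ and $1+\|z\|\asymp1+\|t\|$. By Taylor's theorem,
\[
|R(\alpha)-P(t)|\le Ch^s\|R\|_s\|t\|^s
\]
for a polynomial $P$ of degree at most $m$ with $P(0)=R(\alpha_0)$. Let $\|P\|$ be the norm of its coefficients.

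Let $B$ be a bounded left inverse of $\nabla\theta_\ddagger(\alpha_0)$. Then $\|B(z-z_0)-t\|\le Ch^\gamma\|t\|^{1+\gamma}$. Expand $P(B(z-z_0))=\sum_{|j|\le m}q_jz^j$, where $\sum_j|q_j|\le C\|P\|$. By \eqref{eq:kmean} and the rapid decay of $K$,
\[
\Big|\sum_jq_j\E_\alpha W_{j\zeta}(x)-P(t)K(z)\Big|\le C(h^\gamma+\rho)\|P\|(1+\|t\|)^{-N_0}.
\]
Multiply by $h^{-r}R\bar wf$ and integrate over $\alpha$. Since $N_0>r+s$,
\[
\sum_jq_j\nu_{j\zeta}(R)\ge\int P(t)^2K(z)\bar wf\,dt-C(h^\gamma+\rho)\|P\|^2-Ch^s\|R\|_s\|P\| .
\]
The integrand is nonnegative. On a ball $\|t\|\le c$ we have $K(z)\bar wf\ge c$, and the domain of integration contains an orthant of this ball. So the integral is at least $c\|P\|^2$. This absorbs the second term, because $h^\gamma+\rho$ is small. The left side is at most $C\|P\|\max_j|\nu_{j\zeta}(R)|$. Dividing by $\|P\|$ and using $|R(\alpha_0)|\le\|P\|$ gives the result.\qed

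\section{Proofs of the Lower Bounds}

\subsection{A Useful Lemma}

All lower bounds use one known measurement system. Let $\alpha$ be uniform on $\cA$. Divide the features into $r$ groups of nearly equal size, and let those in group $j$ be independent Bernoulli$(\alpha_{(j)})$ variables, where $\alpha_{(j)}$ is the $j$th coordinate of $\alpha$. Assumption \ref{as:factor} holds because $L$ is large. For a function $\psi$ of $\alpha$, put
\[
\cV(\psi)=\E\big[(\E[\psi(\alpha)|x])^2\big].
\]

Fix a smooth $\phi$ supported in $(0,1)$ with $0\le\phi\le\phi(1/2)=1$. Take integers $J>N\ge0$ and numbers $t_0$ and $h>0$ with $[t_0,t_0+(J+N)h]\subset[1/4,3/4]$. Again write $\lambda=1/(ph^2)$. Define
\[
\psi_0(t)=\sum_{i=0}^{J-1}(-1)^i\phi\Big(\frac{t-t_0}h-i\Big),\qquad
\psi_1(t)=2^{-N}\sum_{j=0}^N(-1)^j\binom Nj\psi_0(t-jh).
\]
Then $\psi_1$ is a sum of $J+N$ disjoint translates of $\phi(\cdot/h)$. The coefficients lie in $[-1,1]$, and $J-N$ of them have modulus one. If $N\ge1$, then $\int\psi_1=0$. We regard $\psi_1$ as a function of $\alpha_{(1)}$.

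\begin{lem}\label{lem:invisible}
If $N>p$, then $\cV(\psi_1)=0$. If $N=\lfloor\lambda/6\rfloor$, then $\cV(\psi_1)\le CJ^2he^{-\lambda/6}$.
\end{lem}

\begin{proof}
For $N=0$, Jensen's inequality gives $\cV(\psi_1)\le Jh$, which suffices. Let $N\ge1$. Let $q\le p$ be the size of the first group, and put $B_k(t)=\binom qkt^k(1-t)^{q-k}$. The number of successes in this group is uniform on $\{0,\dots,q\}$, so
\[
\cV(\psi_1)=(q+1)\sum_k\Big(\int\psi_1B_k\Big)^2 .
\]
Moving the $N$ differences from $\psi_0$ to $B_k$ gives
\[
\int\psi_1B_k=(-2)^{-N}\int\psi_0(t)\int_{[0,h]^N}B_k^{(N)}(t+t_1+\dots+t_N)\,dt_1\cdots dt_N\,dt .
\]
This vanishes when $N>p$, since $B_k$ has degree $q$.

By the binomial theorem,
\[
\sum_k\frac{B_k(t+t')B_k(t+t'')}{B_k(t)}=\Big\{1+\frac{t't''}{t(1-t)}\Big\}^q .
\]
Comparing the coefficients of $(t't'')^N$ shows that, for $t\in[1/4,3/4]$,
\[
\sum_k\frac{B_k^{(N)}(t)^2}{B_k(t)}=(N!)^2\binom qN\{t(1-t)\}^{-N}\le(16Nq/3)^N .
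\]
On this interval $B_k(t)\le Cq^{-1/2}$. Minkowski's inequality and $\int|\psi_0|\le Jh$ therefore give
\[
\cV(\psi_1)\le C\sqrt p\,(Jh)^2(2Nph^2)^N .
\]
For $N=\lfloor\lambda/6\rfloor\ge1$ we have $2Nph^2\le1/3<1/e$ and $\sqrt p\,h\le1$, which proves the claim.
\end{proof}

\subsection{Proofs of the Main Results}

Below, $a_0$ is a sufficiently small constant. We use two standard facts (Tsybakov, 2009, Chapter 2). First, the Kullback--Leibler divergence between $n$-fold products is at most $n\chi^2$, and their total variation distance is at most $(n\chi^2/2)^{1/2}$, where $\chi^2$ is the divergence for one unit. Second (Fano), if $M$ laws have divergence at most $\mathsf K$ from a common law, then every test errs under one of them with probability at least $1-(\mathsf K+\log2)/\log M$.

\paragraph{Proof of Theorem \ref{thm:g}(b).}
Let $w=1$, and let $y$ be Bernoulli$(g(\alpha))$. The law of $x$ given $\alpha$ is known, so $\alpha\mapsto\E_\alpha\hat g(x)$ is an ordinary estimator of $g$. Take $J=N+1$ and
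\[
\psi(\alpha)=a_0h^s\psi_1(\alpha_{(1)})\prod_{j\ge2}\phi(\alpha_{(j)}/h).
\]
Then $\|\psi\|_s\le Ca_0$ and $\sup|\psi|=a_0h^s$. The $\chi^2$ divergence of the model $g=1/2\pm\psi$ from the model $g=1/2$ is $4\cV(\psi)$. By independence across groups and Jensen's inequality, $\cV(\psi)\le a_0^2h^{2s+r-1}\cV(\psi_1)$.

First take $N=p+1$, $h=1/(4p+6)$ and $t_0=1/4$. By Lemma \ref{lem:invisible}, the models $g=1/2\pm\psi$ give the data the same law. Under one of them, the loss is at least $a_0h^s\ge cp^{-s}$ with probability at least $1/2$. This proves the claim if $h_{n,p}\le100/p$.

Otherwise \eqref{eq:res} holds with equality at $h_{n,p}$. Put $\lambda_0=1/(ph_{n,p}^2)$, $h=h_{n,p}/16$ and $N=\lfloor\lambda/6\rfloor$, so that $\lambda=256\lambda_0$. Then $(2N+1)h\le1/(3ph)+h\le1/8$. There are thus $M=\lfloor1/\{2(2N+1)h\}\rfloor\ge4$ choices of $t_0$ with disjoint supports. The corresponding functions $g=1/2+\psi$ are $a_0h^s$ apart in sup-norm. By Lemma \ref{lem:invisible}, each has
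\[
n\chi^2\le Ca_0^2\,nh_{n,p}^{2s+r}e^{-2\lambda_0}=Ca_0^2e^{-\lambda_0}\log n .
\]
Take logarithms in \eqref{eq:res}, and use $\log\log n\le(\log n)/2$ and $1/h_{n,p}\le CM(1+\lambda_0)$. This gives $\log n\le C(\lambda_0+\log M)$. Hence $n\chi^2\le Ca_0^2\log M\le(\log M)/4$. By Fano's inequality, under one of the $M$ models the loss is at least $a_0h^s/2$ with probability at least $1/4$.\qed

\paragraph{Proof of the lower bounds in Theorems \ref{thm:rate} and \ref{thm:eff}.}
Let $y(1)=0$. Given $\alpha$, let $y(0)$ and $D$ be independent Bernoulli variables with means $\mu$ and $\pi$. Comparing $\mu=1/2$ with $\mu=1/2+a_0/\sqrt n$, for $\pi=1/2$, gives the term $n^{-1/2}$.

For the other terms we perturb $\mu$ and $\pi$ by the same bumps, as in Robins et al.\ (2009). Suppose that $N\ge1$ and $Nh\le1/8$. Take $t_0=1/4$ and $J=\lfloor1/(2h)\rfloor-N$. Then $(J-N)h\ge1/8$, so $\E\psi_1^2\ge c$, while $\E\psi_1=0$. Define two models $P_\pm$ by
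\[
\pi=\tfrac12+a_0h^{s_\pi}\psi_1,\qquad \mu_\pm=\tfrac12\pm\frac{a_0h^{s_\mu}\psi_1}{1-\pi}.
\]
Both functions consist of disjoint smooth bumps of width $h$, with heights at most $Ca_0h^{s_\pi}$ and $Ca_0h^{s_\mu}$. So $P_\pm\in\mathcal P$. Since $\E\pi=1/2$ and $\omega=1+2a_0h^{s_\pi}\psi_1/(1-\pi)$,
\begin{equation}\label{eq:sep}
\tau_--\tau_+=4a_0h^{s_\mu}\E[\psi_1\omega]=8a_0^2h^{\bar s}\,\E\Big[\frac{\psi_1^2}{1-\pi}\Big]\ge ch^{\bar s}.
\end{equation}
Given $\alpha$, the pair $(D,y)$ takes the values $(1,0)$, $(0,1)$ and $(0,0)$ with probabilities
\[
\pi,\qquad \tfrac12(1-\pi)\pm a_0h^{s_\mu}\psi_1,\qquad \tfrac12(1-\pi)\mp a_0h^{s_\mu}\psi_1 .
\]
These are bounded away from zero. Their differences between the two models are multiples of $\psi_1$, and the law of $x$ is common. Therefore $\chi^2(P_+,P_-)\le Ca_0^2\cV(\psi_1)$. We use two choices of $(N,h)$.

\emph{Choice 1:} $N=p+1$ and $h=1/(8p+8)$. By Lemma \ref{lem:invisible} the two models are equivalent, and by \eqref{eq:sep} $\tau_--\tau_+\ge cp^{-\bar s}$.

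\emph{Choice 2:} $h=\{64(L+3)p\log n\}^{-1/2}$ and $N=\lfloor\lambda/6\rfloor\ge1$. If $ph<2$, then $(p\log n)^{-1/2}\le C/p$, and we use Choice 1 instead. If $ph\ge2$, then $Nh\le1/12$. Since $J^2h\le1/h\le Cn^L$ and $\lambda=64(L+3)\log n$, Lemma \ref{lem:invisible} gives $n\chi^2\le Ca_0^2/n$.

In all cases we obtain two models in $\mathcal P$ with
\[
\tau_--\tau_+\ge c\{(p\log n)^{-\bar s/2}\vee p^{-\bar s}\},
\]
under which the samples are within total variation distance $Ca_0/\sqrt n\le1/2$. For any estimator, the two risks then sum to at least $(\tau_--\tau_+)/2$. This completes the proof of Theorem \ref{thm:rate}.

Now suppose that $p\log n\le Cn^{1/\bar s}$ along a subsequence, so that $\sqrt n(\tau_--\tau_+)\ge c$ along it. Let $\tau_0$ be the midpoint of $\tau_-$ and $\tau_+$. Under $P_\pm$, the variables $\varphi_i$ are bounded and their variance is bounded away from zero. If $\tilde\tau$ satisfied \eqref{eq:lin}, the central limit theorem would give, along the subsequence,
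\[
\liminf P_-(\tilde\tau>\tau_0)>\tfrac12>\limsup P_+(\tilde\tau>\tau_0).
\]
This is impossible, because the total variation distance tends to zero. Theorem \ref{thm:eff} follows.\qed

\paragraph{Proof of Corollary \ref{cor:id}.}
Choice 1 above gives the lower bound. For two equivalent models, $\hat\tau$ has the same distribution, so their values of $\tau$ differ by at most $2\sup_{\mathcal P}\E|\hat\tau-\tau|$. Let $n\to\infty$ in Theorem \ref{thm:rate}.\qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Beyhum, J., Dhaene, G., Pakel, C. and Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.
\item Bickel, P. J. and Li, B. (2007). Local polynomial regression on unknown manifolds. \emph{IMS Lecture Notes--Monograph Series} 54, 177--186.
\item Bonhomme, S., Jochmans, K. and Weidner, M. (2026). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.
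\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21, C1--C68.
\item Chernozhukov, V., Fern\'andez-Val, I., Hahn, J. and Newey, W. (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica} 81, 535--580.
\item Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \emph{Journal of the American Statistical Association} 119, 1348--1359.
\item Deaner, B., Hsiang, C.-W. and Zeleneev, A. (2026). Simple specification-free causal inference in large panels. arXiv:2503.20769.
\item Delaigle, A., Fan, J. and Carroll, R. J. (2009). A design-adaptive local polynomial estimator for the errors-in-variables problem. \emph{Journal of the American Statistical Association} 104, 348--359.
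\item Fan, J. and Truong, Y. K. (1993). Nonparametric regression with errors in variables. \emph{Annals of Statistics} 21, 1900--1925.
\item Feng, Y. (2026a). Optimal estimation of large-dimensional nonlinear factor models. arXiv:2311.07243.
\item Feng, Y. (2026b). Causal inference in possibly nonlinear factor models. arXiv:2008.13651.
\item Freeman, H. and Kristensen, D. (2026). Identification and estimation in panel data models with nonparametric two-way fixed effects. arXiv:2608.27155.
\item Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.
\item Hu, Y. and Schennach, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica} 76, 195--216.
\item McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. \emph{Annals of Probability} 2, 620--628.
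\item Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.
\item Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electronic Journal of Statistics} 3, 1305--1321.
\item Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Annals of Statistics} 10, 1040--1053.
\item Tian, K., Kong, W. and Valiant, G. (2017). Learning populations of parameters. \emph{Advances in Neural Information Processing Systems} 30.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Vinayak, R. K., Kong, W., Valiant, G. and Kakade, S. (2019). Maximum likelihood estimation for learning populations of parameters. \emph{Proceedings of the 36th International Conference on Machine Learning}.
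\end{list}}

\end{document}
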